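\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BL}{\mathrm{BL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Boundary value problems on extension domains]{Boundary value problems on extension domains: Exact stability criteria, rates of optimal order and optimal shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Robin problems on bounded $W^{1,2}$-extension domains in $\R^n$, $n\geq 2$, with boundary conditions given by measures. For domains with extension constants at most $\Lambda$ and weakly convergent measures we find necessary and sufficient conditions for the norm convergence of the resolvents. For upper $d$-regular measures we prove that the resolvent is a H\"older continuous function of the domain and the measure, and that the best exponent is comparable to $\min\{1/\Lambda,\,d-n+2\}$. For uniform domains we obtain compactness and the existence of optimal shapes with no regularity assumption on the measures. These results strengthen the stability, compactness and existence theorems of Hinz, Rozanova-Pierrat and Teplyaev.
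\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the dependence of a Robin problem on its domain and on its boundary measure. Given a domain $\Omega$ inside a fixed bounded set $D\subset\R^n$ and a measure $\mu$ on $\overline\Omega$, we consider the energy
\[\int_\Omega(|\nabla u|^2+u^2)\,dx+\int u^2\,d\mu\]
and its resolvent $G^{\Omega,\mu}$, viewed as an operator on $L^2(D)$. The boundary of $\Omega$ may be fractal. Measures on $\partial\Omega$ give Robin conditions, the zero measure gives Neumann conditions, and infinite measures can encode Dirichlet conditions.

Our starting point is the paper \cite{HRT} by Hinz, Rozanova-Pierrat and Teplyaev. They consider $(\varepsilon,\infty)$-domains $\Omega_m$ that converge both in the Hausdorff sense and in measure, together with weakly convergent measures $\mu_m$ that obey a common bound
\begin{equation}\label{E:dreg}
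\mu_m(B(x,r))\leq c_d\,r^d,\qquad x\in\supp\mu_m,\quad 0<r\leq1,
\end{equation}
with $n-2<d\leq n$. They prove Mosco convergence of the energies and, along subsequences, norm convergence of the resolvents \cite[Theorems 5.1, 5.3 and 6.1]{HRT}. They deduce the existence of optimal shapes in classes where, in addition, each boundary carries a lower regular measure \cite[Theorems 8.1 and 8.2]{HRT}. The question of rates is raised in \cite[Remark 5.1]{HRT} and left for later work.

We prove \emph{four main results}. In the first three, the only geometric assumption is that the domains have $W^{1,2}$-extension operators of norm at most $\Lambda$.

The \emph{first} is an \emph{exact stability criterion}, Theorem \ref{T:criterion}. Let $\mu_m\to\mu$ weakly, where all measures are finite and vanish on polar sets. Then $G^{\Omega_m,\mu_m}\to G^{\Omega,\mu}$ in norm if and only if $|\Omega_m\triangle\Omega|\to0$ and
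\begin{equation}\label{E:K}
\lim_{r\to0}\ \varlimsup_{m\to\infty}\ \int\min\Big\{1,\int_0^r\frac{\mu_m(B(x,t))}{t^{n-1}}\,dt\Big\}\,\mu_m(dx)=0.
\end{equation}
Condition (\ref{E:K}) does not involve the domains, and it is strictly weaker than (\ref{E:dreg}). It is equivalent to the convergence of the measures in the norm dual to that of $W^{1,2}\cap L^\infty$.

The \emph{second} result is a \emph{rate of convergence}, Theorem \ref{T:rate}. For measures satisfying (\ref{E:dreg}) we have
\begin{equation}\label{E:holder}
\|G^{\Omega,\mu}-G^{\Omega',\mu'}\|\leq C\big(|\Omega\triangle\Omega'|+\|\mu-\mu'\|_{\BL}\big)^{\theta}
\end{equation}
with $\theta=c_n\min\{1/\Lambda,\,d-n+2\}$. Here $\|\cdot\|_{\BL}$ is the bounded Lipschitz norm and $c_n>0$ depends only on $n$. The \emph{third} result, Theorem \ref{T:sharp}, shows that this exponent has the \emph{optimal order} in both parameters: for large $\Lambda$, (\ref{E:holder}) fails if $\theta>C_n\min\{1/\Lambda,\,d-n+2\}$.

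The \emph{fourth} result is \emph{compactness and the existence of optimal shapes}, Theorems \ref{T:relax} and \ref{T:opti}. The resolvents on $(\varepsilon,\infty)$-domains $D_0\subset\Omega\subset D$, taken with all measures that vanish on polar sets, form a compact set in operator norm. One may also bound the total mass, or require the measures to live on $\partial\Omega$. Neither upper nor lower regularity is needed, and Dirichlet conditions are included.

We determine the best exponent in (\ref{E:holder}) only up to factors depending on $n$. We also keep the uniform bound on the extension operators. Some hypothesis of this kind is needed already for $\mu=0$, as the Neumann sieve shows \cite{DFZ}.

Uniform extension operators have been used in shape optimization since \cite{Chenais}. The setting of \cite{HRT} originates in \cite{HRT0} and has been applied, for instance, in \cite{CR,WW}. Bucur, Giacomini and Trebeschi \cite{BGT} prove stability for Robin problems on Lipschitz domains with no uniform geometric control, for measures that dominate a multiple of the surface measure. Their results and ours do not contain each other. Convergence of measures in dual Sobolev norms is known to be sufficient for spectral convergence, see \cite{GKL}, and it also governs the convergence of additive functionals \cite{Ooi}. The splitting of measures into an $L^1$ part and an $H^{-1}$ part goes back to \cite{BGO}.

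Rates for Neumann eigenvalues are known for domains of H\"older type \cite{BD}, under summability assumptions on the gradients of eigenfunctions \cite{BL}, and for sufficiently flat Reifenberg domains with boundaries of finite $(n-1)$-dimensional measure \cite{LMS}. We know of no earlier rate for general uniform or extension domains, even when $\mu=0$. Our proof rests on a higher integrability estimate for gradients. To obtain such an estimate from a series of singular integrals is an idea of Bojarski \cite{Boj}, see also Meyers \cite{Mey}. The plain geometric series would give the order $\Lambda^{-2}$, and we reach $\Lambda^{-1}$ with Chebyshev polynomials. This acceleration is classical in numerical analysis, and a similar gain of a square root appears in \cite{EM}. Our compactness proof adapts to varying extension domains the method of Dal Maso and Garroni \cite{DG} for the relaxed Dirichlet problems of \cite{DM}. Compactness of uniform domains with respect to convergence in measure is due to Du, Li and Wang \cite{DLW}.

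Section \ref{S:bvp} introduces the boundary value problems, and Section \ref{S:measures} analyzes condition (\ref{E:K}). The stability criterion is proved in Section \ref{S:stability}, the rate in Section \ref{S:rate}, and its optimality in Section \ref{S:sharp}. Sections \ref{S:compact} and \ref{S:opti} treat compactness and optimal shapes.

\section{Traces and generalized boundary value problems}\label{S:bvp}

We fix $n\geq2$, a bounded Lipschitz domain $D\subset\R^n$ and a number $\Lambda\geq2$. All functions are real valued. We write $|A|$ for Lebesgue measure, $\|\cdot\|_p$ for Lebesgue norms, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(D)$ and $\|\cdot\|$ for the operator norm on this space. We set
\[a_A(u,v):=\int_A(\nabla u\cdot\nabla v+uv)\,dx,\qquad a_A(u):=a_A(u,u).\]
The space $H:=W^{1,2}(\R^n)$ carries the scalar product $a_{\R^n}$, and $H^{-1}$ is its dual. The terms \emph{polar} and \emph{q.e.} refer to the capacity of $H$. Elements of $H$ are always taken quasi continuous.

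\begin{definition}
Let $\mathcal O(D,\Lambda)$ be the class of nonempty domains $\Omega\subset D$ such that each $u\in W^{1,2}(\Omega)$ has an extension $U\in H$ with $\|U\|_H^2\leq\Lambda^2a_\Omega(u)$. A pair $(\Omega,\mu)$ is \emph{admissible} if $\Omega\in\mathcal O(D,\Lambda)$ and $\mu$ is a Borel measure with values in $[0,+\infty]$ that vanishes on polar sets and outside $\overline\Omega$. The pair is \emph{finite} if $\mu(\R^n)<+\infty$.
\end{definition}

For $\Omega\in\mathcal O(D,\Lambda)$ let $N_\Omega:=\{U\in H: U=0\text{ a.e. in }\Omega\}$, and let $E_\Omega u$ be the extension of $u$ of least norm. The map $E_\Omega$ is linear, with range $N_\Omega^\perp$. Truncation does not increase the norm, so $|u|\leq1$ implies $|E_\Omega u|\leq1$.

An extension domain satisfies $|\Omega\cap B(x,r)|\geq cr^n$ for $x\in\overline\Omega$ and $r\leq1$ \cite{HKT}. In particular $|\partial\Omega|=0$. Since quasi every point is a Lebesgue point of a given element of $H$ \cite[Theorem 6.2.1]{AH}, the elements of $N_\Omega$ vanish q.e. on $\overline\Omega$; see also \cite[Theorem 6.1]{Bie}. Hence all extensions of $u\in W^{1,2}(\Omega)$ agree q.e. on $\overline\Omega$. This defines the trace of $u$, which we again denote by $u$. A convergent sequence in $W^{1,2}(\Omega)$ has a subsequence whose traces converge q.e.

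It follows that for an admissible pair the space $V(\Omega,\mu):=W^{1,2}(\Omega)\cap L^2(\mu)$ is a Hilbert space with scalar product
\[\E^{\Omega,\mu}(u,v):=a_\Omega(u,v)+\int uv\,d\mu.\]
For $f\in L^2(D)$ let $Gf=G^{\Omega,\mu}f$ be the unique $u\in V(\Omega,\mu)$ with
\begin{equation}\label{E:weak}
\E^{\Omega,\mu}(u,v)=\int_\Omega fv\,dx,\qquad v\in V(\Omega,\mu),
\end{equation}
continued by zero to $D$. The operator $G$ is self-adjoint, compact and nonnegative, and
\begin{equation}\label{E:var}
a_\Omega(Gf)\leq\langle Gf,f\rangle=\max_{v\in V(\Omega,\mu)}\Big\{2\int_\Omega fv\,dx-\E^{\Omega,\mu}(v,v)\Big\}\leq\|f\|_2^2.
\end{equation}
We call $w:=G1$ the \emph{torsion function}. Testing (\ref{E:weak}) with positive and negative parts gives
\begin{equation}\label{E:max}
|Gf|\leq w\leq1\qquad\text{whenever }|f|\leq1.
\end{equation}
For pairs $(\Omega_m,\mu_m)$ and $(\Omega',\mu')$ we write $G_m$, $w_m$, $\E_m$ and $G'$.

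The nonzero eigenvalues of $G$ are the numbers $(1+\lambda_k)^{-1}$, where $0\leq\lambda_1\leq\lambda_2\leq\dots$ are the Robin eigenvalues. By the min-max principle,
\begin{equation}\label{E:weyl}
|(1+\lambda_k)^{-1}-(1+\lambda_k')^{-1}|\leq\|G-G'\|\qquad\text{for all }k.
\end{equation}
For $\alpha>-\lambda_1$ the problem with $\alpha-\Delta$ in place of $1-\Delta$ is solved by
\begin{equation}\label{E:alpha}
G_\alpha:=G\,(I-(1-\alpha)G)^{-1}.
\end{equation}
Since $\Omega$ is connected, $\lambda_1>0$ if $\mu\neq0$, so that $\alpha=0$ is then allowed. A Robin coefficient can be absorbed into $\mu$. For a Borel set $Z\subset\overline\Omega$ let $\infty_Z(A)$ be $0$ if $A\cap Z$ is polar and $+\infty$ otherwise. The measure $\infty_Z$ imposes a Dirichlet condition on $Z$.

We record three lemmas.

\begin{lemma}\label{L:rellich}
Let $\Omega_m,\Omega\in\mathcal O(D,\Lambda)$, $|\Omega_m\triangle\Omega|\to0$ and $u_m\in W^{1,2}(\Omega_m)$ with $\sup_ma_{\Omega_m}(u_m)<+\infty$. Then there is $u\in W^{1,2}(\Omega)$ such that, along a subsequence, $\one_{\Omega_m}u_m\to\one_\Omega u$ strongly and $\one_{\Omega_m}\nabla u_m\to\one_\Omega\nabla u$ weakly in $L^2$.
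\end{lemma}

\begin{proof}
A subsequence of $(E_{\Omega_m}u_m)_m$ converges to some $U$ weakly in $H$ and strongly in $L^2(D)$. Since $\one_{\Omega_m}g\to\one_\Omega g$ in $L^2$ for each $g\in L^2$, we can take $u=U|_\Omega$.
\end{proof}

For an operator $R$ on $L^2(D)$ put $\|R\|_{\infty\to1}:=\sup\{\langle Rf,g\rangle:|f|\leq1,\ |g|\leq1\}$.

\begin{lemma}\label{L:norms}
Any two admissible pairs satisfy $\|G-G'\|\leq C(n,\Lambda)\,\|G-G'\|_{\infty\to1}^{1/(2n+1)}$.
\end{lemma}

\begin{proof}
Let $R=G-G'$ and $q=2n/(n+1)$. The embedding $H\subset L^{2n/(n-1)}$ and (\ref{E:var}) give $\|Rf\|_2\leq C\|f\|_q$. Given $\|f\|_2\leq1$ and $t>0$, let $f_1=f\one_{\{|f|\leq t\}}$ and $f_2=f-f_1$. Then $\|f_2\|_q\leq t^{1-2/q}=t^{-1/n}$, so
\[|\langle Rf,f\rangle|=|\langle Rf_1,f_1\rangle+\langle Rf_2,f+f_1\rangle|\leq t^2\|R\|_{\infty\to1}+Ct^{-1/n}.\]
Optimize in $t$ and use that $R$ is self-adjoint.
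\end{proof}

The next lemma recovers the measure from the logarithm of the torsion function.

\begin{lemma}\label{L:log}
Let $(\Omega,\mu)$ be a finite admissible pair. Then $w>0$ q.e. on $\overline\Omega$, and $v:=-\log w$ belongs to $W^{1,2}(\Omega)$. With $X:=\one_\Omega\nabla v$ and $h:=\one_\Omega(1/w-1)\geq0$ we have
\begin{equation}\label{E:log}
\int\phi\,d\mu=\int\big(X\cdot\nabla\phi+(|X|^2+h)\phi\big)\,dx,\qquad\phi\in H\cap L^\infty.
\end{equation}
In particular,
\begin{equation}\label{E:mass}
\|X\|_2^2+\|h\|_1=\mu(\R^n)\qquad\text{and}\qquad a_\Omega(v)\leq2\mu(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
For $0<\tau\leq1$ let $v_\tau=-\log(w+\tau)$. Testing the equation for $w$ with $\phi/(w+\tau)$ gives
\begin{equation}\label{E:logtau}
\int\frac{w\phi}{w+\tau}\,d\mu=\int_\Omega\Big(\nabla v_\tau\cdot\nabla\phi+\Big(|\nabla v_\tau|^2+\frac{1-w}{w+\tau}\Big)\phi\Big)dx.
\end{equation}
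Take $\phi=1$ near $\overline D$ and let $\tau\to0$. By monotone convergence, $1/w$ and $|\nabla w|^2/w^2$ are integrable on $\Omega$. Also $v^2\leq2(e^v-1)=2h$ there. By dominated convergence, $v_\tau\to v$ in $W^{1,2}(\Omega)$. Along a subsequence the traces converge q.e. to a finite limit, so $w>0$ q.e. on $\overline\Omega$. We can now let $\tau\to0$ in (\ref{E:logtau}) for general $\phi$.
\end{proof}

\section{Measures and truncated potentials}\label{S:measures}

For a finite signed measure $\sigma$ let
\begin{align*}
\|\sigma\|_*&:=\sup\Big\{\int\phi\,d\sigma:\ \phi\in C_c^\infty(\R^n),\ \|\phi\|_H\leq1,\ \|\phi\|_\infty\leq1\Big\},\\
\|\sigma\|_{\BL}&:=\sup\Big\{\int\phi\,d\sigma:\ \operatorname{Lip}\phi\leq1,\ \|\phi\|_\infty\leq1\Big\}.
\end{align*}
The second norm metrizes the weak convergence of positive measures on $\overline D$. The first is bounded by $\|\sigma\|_{H^{-1}}$ and also by $|\sigma|(\R^n)$. By cutting off and mollifying we obtain
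\begin{equation}\label{E:dual}
\Big|\int U\,d\sigma\Big|\leq\max\{\|U\|_H,\|U\|_\infty\}\,\|\sigma\|_*,\qquad U\in H\cap L^\infty,
\end{equation}
provided that $U$ is continuous or that $\sigma$ charges no polar set. For a finite positive measure $\nu$ we set
\[P_r\nu(x):=\int_0^r\frac{\nu(B(x,t))}{t^{n-1}}\,dt,\qquad K_\nu(r):=\int\min\{1,P_r\nu\}\,d\nu.\]
Thus (\ref{E:K}) says that $\lim_{r\to0}\varlimsup_mK_{\mu_m}(r)=0$.

\begin{proposition}\label{P:measures}
Let $(\Omega,\mu)$ be a finite admissible pair and let $\mu_m$ be finite measures on $\overline D$. Then $\|\mu_m-\mu\|_*\to0$ if and only if $\mu_m\to\mu$ weakly and (\ref{E:K}) holds.
\end{proposition}

Fix an even function $0\leq\eta\in C_c^\infty(B(0,\frac12))$ with integral one, and let $\eta_r=r^{-n}\eta(\cdot/r)$.

\begin{lemma}\label{L:energy}
If $\sigma$ is a signed measure and $|\sigma|\leq\nu$ for a finite measure $\nu$, then
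\[\|\sigma-\sigma*\eta_r\|_{H^{-1}}^2\leq C(n)\int P_r\nu\,d\nu,\qquad r>0.\]
\end{lemma}

\begin{proof}
We have $|1-\hat\eta(\xi)|\leq\min\{2,|\xi|/2\}$, so $|\hat\eta(\xi)|\geq\frac12$ for $|\xi|\leq1$. Therefore
\[\frac{|1-\hat\eta(r\xi)|^2}{1+|\xi|^2}\leq4\min\{r,|\xi|^{-1}\}^2\leq32\int_0^rt\,|\hat\eta(t\xi)|^2\,dt.\]
By Plancherel's theorem, $\|\sigma-\sigma*\eta_r\|_{H^{-1}}^2\leq32\int_0^rt\,\|\sigma*\eta_t\|_2^2\,dt$. Since $\eta_t*\eta_t\leq Ct^{-n}\one_{B(0,t)}$, we have $\|\sigma*\eta_t\|_2^2\leq Ct^{-n}\int\nu(B(x,t))\,\nu(dx)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:measures}]
By (\ref{E:log}), $\mu=-\operatorname{div}X+g$ with $X\in L^2$ and $g\in L^1$. Hence
\begin{equation}\label{E:moll}
\lim_{r\to0}\|\mu-\mu*\eta_r\|_*=0.
\end{equation}

Assume weak convergence and (\ref{E:K}). Let $\nu$ be the restriction of $\mu_m$ to $\{P_r\mu_m\leq1\}$. Then $\int P_r\nu\,d\nu\leq K_{\mu_m}(r)$ and $(\mu_m-\nu)(\R^n)\leq K_{\mu_m}(r)$. Lemma \ref{L:energy} gives
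\[\|\mu_m-\mu_m*\eta_r\|_*\leq CK_{\mu_m}(r)^{1/2}+2K_{\mu_m}(r).\]
For fixed $r$, weak convergence implies $(\mu_m-\mu)*\eta_r\to0$ in $L^1$. Together with (\ref{E:K}) and (\ref{E:moll}) this proves $\|\mu_m-\mu\|_*\to0$.

Conversely, assume $\|\mu_m-\mu\|_*\to0$. Then $M:=\sup_m\mu_m(\R^n)$ is finite and $\mu_m\to\mu$ weakly. For $0<r\leq1$ let $g_r$ be the fundamental solution of $r^{-2}-\Delta$. For $|x|<r$ we have
\[g_r(x)=\int_0^\infty(4\pi s)^{-n/2}e^{-s/r^2-|x|^2/(4s)}\,ds\geq c\int_{|x|}^rt^{1-n}\,dt,\]
and so $g_r*\mu_m\geq cP_r\mu_m$. Let $\psi_\tau=g_r*\mu_m*\eta_\tau$ and $\phi_\tau=\min\{1,\psi_\tau\}$. Testing $(r^{-2}-\Delta)\psi_\tau=\mu_m*\eta_\tau$ with $\phi_\tau$ gives $\|\nabla\phi_\tau\|_2^2+r^{-2}\|\phi_\tau\|_2^2\leq M$. By (\ref{E:dual}), for every $s>0$,
\[\int\phi_\tau\,d\mu_m\leq(1+\sqrt M)\big(\|\mu_m-\mu\|_*+\|\mu-\mu*\eta_s\|_*\big)+r\sqrt M\,\|\mu*\eta_s\|_2.\]
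The function $g_r*\mu_m$ is lower semicontinuous, so $\varliminf_{\tau\to0}\phi_\tau\geq\min\{1,cP_r\mu_m\}$ everywhere. By Fatou's lemma the right hand side therefore bounds a constant multiple of $K_{\mu_m}(r)$. Let $m\to\infty$, then $r\to0$, then $s\to0$, and use (\ref{E:moll}).
\end{proof}

\section{Stability under convergence of domains and measures}\label{S:stability}

We can now characterize stability. The assumption on the total masses in the next theorem holds in particular if $\mu_m\to\mu$ weakly.

\begin{theorem}\label{T:criterion}
Let $(\Omega_m,\mu_m)$ and $(\Omega,\mu)$ be finite admissible pairs with $\mu_m(\R^n)\to\mu(\R^n)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\|G_m-G\|\to0$;
\item[(ii)] $w_m\to w$ in $L^1(D)$;
\item[(iii)] $|\Omega_m\triangle\Omega|\to0$ and $\|\mu_m-\mu\|_*\to0$;
\item[(iv)] $|\Omega_m\triangle\Omega|\to0$, $\mu_m\to\mu$ weakly, and (\ref{E:K}) holds.
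\end{enumerate}
\end{theorem}

The proof uses a comparison estimate in terms of the modulus
\[\omega(s)=\omega_{\Omega,\mu}(s):=\sup\big\{a_A(E_\Omega Gf)^{1/2}:\ |f|\leq1,\ A\subset\R^n\text{ Borel},\ |A|\leq s\big\}.\]
Since $G$ is compact on $L^2(D)$, (\ref{E:var}) shows that $\{E_\Omega Gf:|f|\leq1\}$ is relatively compact in $H$. Hence $\omega(s)\to0$ as $s\to0$.

\begin{lemma}\label{L:compare}
Any two finite admissible pairs satisfy
\[\|G-G'\|_{\infty\to1}\leq C(D,\Lambda)\big(|\Omega\triangle\Omega'|+\omega_{\Omega,\mu}(|\Omega\triangle\Omega'|)+\|\mu-\mu'\|_*\big).\]
\end{lemma}

\begin{proof}
Let $|f|,|g|\leq1$, $U=E_\Omega Gf$ and $U'=E_{\Omega'}G'g$. Both functions are bounded by $1$, and their norms in $H$ are at most $\Lambda|D|^{1/2}$. Since the measures are finite, each is a test function for the equation of the other. Subtracting the two equations gives
\[\int_{\Omega'}gU\,dx-\int_\Omega fU'\,dx=a_{\Omega'}(U,U')-a_\Omega(U,U')+\int UU'\,d(\mu'-\mu).\]
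The left hand side differs from $\langle(G-G')f,g\rangle=\int_\Omega gU\,dx-\int_{\Omega'}fU'\,dx$ by at most $2|\Omega\triangle\Omega'|$. The difference of the first two terms on the right is at most $a_{\Omega\triangle\Omega'}(U)^{1/2}\|U'\|_H$ in absolute value. For the last term use (\ref{E:dual}) and $\|UU'\|_H\leq\|U\|_H+\|U'\|_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Clearly (i) implies (ii). By Lemmas \ref{L:compare} and \ref{L:norms}, (iii) implies (i). By Proposition \ref{P:measures}, (iii) and (iv) are equivalent. It remains to derive (iii) from (ii).

Let $v_m,X_m,h_m$ and $v,X,h$ be as in Lemma \ref{L:log}. The Cauchy--Schwarz inequality and (\ref{E:mass}) give
\[|\Omega_m\setminus\Omega|^2\leq\int_{\Omega_m\setminus\Omega}w_m\,dx\int_{\Omega_m}\frac{dx}{w_m}\leq\|w_m-w\|_1\,\big(|D|+\mu_m(\R^n)\big).\]
The same argument applies to $\Omega\setminus\Omega_m$, so $|\Omega_m\triangle\Omega|\to0$.

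It suffices to show that every subsequence has a further subsequence along which $\|\mu_m-\mu\|_*\to0$. We may thus assume that $w_m\to w$ and $\one_{\Omega_m}\to\one_\Omega$ a.e. Then $h_m\to h$ and $\one_{\Omega_m}v_m\to\one_\Omega v$ a.e. By (\ref{E:mass}) and Lemma \ref{L:rellich} we may also assume that $X_m\to X$ weakly in $L^2$. Hence
\[\varliminf_m\|X_m\|_2^2\geq\|X\|_2^2\qquad\text{and}\qquad\varliminf_m\|h_m\|_1\geq\|h\|_1.\]
But the sums $\|X_m\|_2^2+\|h_m\|_1=\mu_m(\R^n)$ converge to $\mu(\R^n)=\|X\|_2^2+\|h\|_1$. So both norms converge. It follows that $X_m\to X$ in $L^2$ and, by Scheff\'e's lemma, that $h_m\to h$ in $L^1$. Now (\ref{E:log}) yields
\[\|\mu_m-\mu\|_*\leq\|X_m-X\|_2+\big\||X_m|^2-|X|^2\big\|_1+\|h_m-h\|_1\to0.\qedhere\]
\end{proof}

For $\alpha\geq0$ let $J(\Omega,\mu)$ be the functional on $L^2(D)$ that equals $\int_\Omega(|\nabla u|^2+\alpha u^2)\,dx+\int u^2\,d\mu$ if $u|_\Omega\in V(\Omega,\mu)$, and $+\infty$ otherwise.

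\begin{corollary}\label{C:mosco}
Suppose that the conditions of Theorem \ref{T:criterion} hold. Then all eigenvalues converge, and $J(\Omega_m,\mu_m)\to J(\Omega,\mu)$ in the sense of Mosco. For $\alpha>-\lambda_1(\Omega,\mu)$ we have $\|G_{m,\alpha}-G_\alpha\|\to0$. If moreover $f_m\to f$ in $L^2(D)$, $u_m=G_{m,\alpha}f_m$ and $u=G_\alpha f$, then $\one_{\Omega_m}\nabla u_m\to\one_\Omega\nabla u$ strongly in $L^2$.
\end{corollary}

\begin{proof}
The claims about eigenvalues and $G_\alpha$ follow from (\ref{E:weyl}) and (\ref{E:alpha}). The $\beta$-resolvent of $J(\Omega,\mu)$ is $G_{\alpha+\beta}+\beta^{-1}\one_{D\setminus\Omega}$. These operators converge strongly for all $\beta>0$, which is equivalent to Mosco convergence \cite[Theorem 2.4.1]{Mosco}.

For the last claim, the identity $u_m=G_m(f_m+(1-\alpha)u_m)$ and (\ref{E:var}) reduce matters to $\alpha=1$ and $f_m=f$ with $|f|\leq1$. Along a subsequence, $U_m=E_{\Omega_m}u_m$ converges weakly in $H$ and a.e. to an extension $U$ of $u$, and $|U_m|\leq1$. By (\ref{E:log}), $\int U_m^2\,d\mu\to\int U^2\,d\mu$. By (\ref{E:dual}), $\int U_m^2\,d(\mu_m-\mu)\to0$. Since also $\E_m(u_m,u_m)=\langle G_mf,f\rangle\to\E^{\Omega,\mu}(u,u)$, the norms of the weakly convergent fields $\one_{\Omega_m}\nabla u_m$ converge to that of their limit.
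\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] Under (\ref{E:dreg}) we have $K_{\mu_m}(r)\leq Cr^{d-n+2}$. So Theorem \ref{T:criterion} applies to the Robin and Neumann problems in \cite[Theorems 5.1, 5.3 and 6.1]{HRT}, and it gives convergence of the full sequence. For Dirichlet problems see Remark \ref{R:dirichlet}.
\item[(ii)] Let $n\geq3$ and divide $\Omega_m=(0,1)^n$ into $m^n$ equal cubes. In each cube spread the mass $m^{-n}$ uniformly over a concentric ball of radius $s_m\leq1/(4m)$. These measures converge weakly to Lebesgue measure. For $r\geq1/m$, their potentials $P_r\mu_m$ lie between $c\,m^{-n}s_m^{2-n}$ and $C(m^{-n}s_m^{2-n}+r^2)$ on the balls. Thus stability holds exactly if $m^ns_m^{n-2}\to\infty$, which is the critical scale known from \cite{CM}. If $m^ns_m^{n-2}=\log m$, then (\ref{E:K}) holds, while (\ref{E:dreg}) fails for every $d>n-2$.
\end{enumerate}
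\end{remark}

\section{Rates of convergence}\label{S:rate}

Let $n-2<d\leq n$ and $c_d>0$, and write
\[\kappa:=d-n+2,\qquad\theta_0:=\min\{1/\Lambda,\kappa\}.\]
Let $\mathcal A=\mathcal A(D,\Lambda,d,c_d)$ be the class of pairs $(\Omega,\mu)$ in which $\Omega\in\mathcal O(D,\Lambda)$ and $\mu$ is a measure on $\overline\Omega$, possibly zero, that satisfies (\ref{E:dreg}). Such measures have uniformly bounded mass, and $P_r\mu\leq Cr^\kappa$ on $\R^n$ for $r\leq\frac12$. By Lemma \ref{L:energy} they belong to $H^{-1}$, so they charge no polar set. In this section $C$ depends only on $n$, $D$, $\Lambda$, $d$ and $c_d$.

\begin{theorem}\label{T:rate}
There is a constant $c_n>0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item[(i)] If $(\Omega,\mu)\in\mathcal A$ and $(\Omega',\mu')$ is any finite admissible pair, then
\[\|G-G'\|\leq C\big(|\Omega\triangle\Omega'|^{c_n\theta_0}+\|\mu-\mu'\|_*^{1/(2n+1)}\big).\]
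\item[(ii)] If both pairs belong to $\mathcal A$, then (\ref{E:holder}) holds with $\theta=c_n\theta_0$.
\end{enumerate}
\end{theorem}

By (\ref{E:weyl}) the same bounds hold for $|(1+\lambda_k)^{-1}-(1+\lambda_k')^{-1}|$, uniformly in $k$. The main step is the following estimate.

\begin{proposition}\label{P:meyers}
There is $b=b(n)>0$ such that $\omega_{\Omega,\mu}(s)\leq Cs^{\theta_0/(4b)}$ for all $(\Omega,\mu)\in\mathcal A$ and $s>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: an operator with a spectral gap.} Define a self-adjoint operator $T$ on $H$ by $a_{\R^n}(TU,V)=a_\Omega(U,V)$, that is,
\[TU=(1-\Delta)^{-1}\big(\one_\Omega U-\operatorname{div}(\one_\Omega\nabla U)\big).\]
It vanishes on $N_\Omega$. Each $U\in N_\Omega^\perp$ equals $E_\Omega(U|_\Omega)$, so $\Lambda^{-2}\leq T\leq1$ on $N_\Omega^\perp$. By the Mikhlin multiplier theorem, the operators $\partial^\beta(1-\Delta)^{-1}$, $|\beta|\leq2$, are bounded on $L^4(\R^n)$. Hence there is $L=L(n)\geq1$ such that
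\[\|TV\|_{W^{1,4}}\leq L\|V\|_{W^{1,4}},\qquad V\in H\cap W^{1,4}(\R^n).\]

\emph{Step 2: polynomial approximation of $T^{-1}$.} Let $\pi_k$ be the Chebyshev polynomial of degree $k\geq1$, and set
\[p_k(t):=\pi_k\Big(\frac{\Lambda^2+1-2\Lambda^2t}{\Lambda^2-1}\Big)\Big/\pi_k\Big(\frac{\Lambda^2+1}{\Lambda^2-1}\Big),\qquad q_k(t):=\frac{1-p_k(t)}{t}.\]
The denominator in $p_k$ is at least $1$ and at least $\frac12\big(\frac{\Lambda+1}{\Lambda-1}\big)^k\geq\frac12e^{2k/\Lambda}$. Therefore
\begin{equation}\label{E:cheb1}
|p_k|\leq\min\{1,2e^{-2k/\Lambda}\}\qquad\text{on }[\Lambda^{-2},1].
\end{equation}
We have $p_k(t)=\prod_{j=1}^k(1-t/t_j)$ with $t_j\in[\Lambda^{-2},1]$. Thus $q_k(0)=\sum_jt_j^{-1}\leq k\Lambda^2$, while $|q_k|\leq2\Lambda^2$ on $[\Lambda^{-2},1]$. The spectral theorem gives
\begin{equation}\label{E:cheb2}
\|q_k(T)V\|_H\leq2k\Lambda^2\|V\|_H,\qquad V\in H.
\end{equation}
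The coefficients of $p_k$ alternate in sign. Since $\pi_k(x)\leq(2x)^k$ for $x\geq1$, and since $\Lambda\geq2$, we obtain
\begin{equation}\label{E:cheb3}
\|q_k(T)V\|_{W^{1,4}}\leq p_k(-L)\|V\|_{W^{1,4}}\leq(10L)^k\|V\|_{W^{1,4}}.
\end{equation}

\emph{Step 3: splitting the solution.} Let $|f|\leq1$, $U=E_\Omega Gf$ and $F=TU$. Then $\|F\|_H\leq\|U\|_H\leq C$. By (\ref{E:weak}), $(1-\Delta)F$ is the measure $\sigma=f\one_\Omega\,dx-U\mu$, and $|\sigma|\leq\one_D\,dx+\mu$. Let $F_r=F*\eta_r$ with $r\leq\frac12$. Lemma \ref{L:energy} and Young's inequality give
\[\|F-F_r\|_H=\|\sigma-\sigma*\eta_r\|_{H^{-1}}\leq Cr^{\kappa/2},\qquad\|F_r\|_{W^{1,4}}\leq Cr^{-n/4}.\]
Now write
\[U=p_k(T)U+q_k(T)(F-F_r)+q_k(T)F_r.\]
Since $U\in N_\Omega^\perp$, we can apply (\ref{E:cheb1}) to the first term. We apply (\ref{E:cheb2}) to the second, and H\"older's inequality with (\ref{E:cheb3}) to the third. For $|A|\leq s$ this yields
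\[a_A(U)^{1/2}\leq C\big(e^{-2k/\Lambda}+kr^{\kappa/2}+(10L)^kr^{-n/4}s^{1/4}\big).\]
Put $b=4\log(10L)+n+4$. For $s\leq e^{-b}$ choose $k=\lfloor b^{-1}\log(1/s)\rfloor$ and $r=e^{-k}$. The third term in the bracket is then at most $e^{-k}$, so the right hand side is at most $Ce^{-k\theta_0/4}\leq Cs^{\theta_0/(4b)}$. For $s>e^{-b}$ the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
Statement (i) follows from Proposition \ref{P:meyers} and Lemmas \ref{L:compare} and \ref{L:norms}. For (ii) let $\beta=\|\mu-\mu'\|_{\BL}$. If $|\phi|\leq1$, then $\phi*\eta_r$ is bounded by $1$ and has Lipschitz constant at most $C/r$. Applying Lemma \ref{L:energy} to both measures, we find
\[\|\mu-\mu'\|_*\leq C(r^{\kappa/2}+\beta/r),\qquad0<r\leq\tfrac12.\]
If $0<\beta\leq\frac14$, the choice $r=\beta^{1/2}$ gives $\|\mu-\mu'\|_*\leq C\beta^{\kappa/4}$. For other $\beta$ this bound is trivial. Insert it into (i) and decrease $c_n$ if necessary.
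\end{proof}

\begin{remark}
Applied to the sets $A=\{|\nabla U|>t\}$, Proposition \ref{P:meyers} shows that $\nabla Gf\in L^p(\Omega)$ for bounded $f$ whenever $2\leq p$ and $\frac12-\frac1p<\frac{\theta_0}{4b}$. This estimate of Meyers type uses the extension property only for the exponent $2$.
\end{remark}

\section{Optimality of the exponent}\label{S:sharp}

In this section $D=(-2,2)^n$.

\begin{theorem}\label{T:sharp}
There is $C_n>0$, depending only on $n$, such that the following holds for all $\Lambda\geq C_n$, $n-2<d\leq n$ and $c_d>0$. If (\ref{E:holder}) is valid on $\mathcal A(D,\Lambda,d,c_d)$ with some constant $C$ and some $\theta>0$, then $\theta\leq C_n\min\{1/\Lambda,\,d-n+2\}$.
\end{theorem}

We use two families of examples. The first consists of Neumann problems on domains shaped like ladders, whose two rails are coupled only through thin rungs.

Use the coordinates $x=e^{-t}(\cos\vartheta,\sin\vartheta)$ in the plane. They preserve Dirichlet integrals, and $dx=e^{-2t}\,dt\,d\vartheta$. Let $S$ be the sector $\{t>0,\ |\vartheta|<2\}$. For $0<\delta\leq\frac12$ and $N\geq1$ set, in these coordinates,
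\[Q_j:=[j+\delta,j+1]\times[-1,1],\qquad S_N:=S\setminus\bigcup_{j=1}^NQ_j,\qquad\Omega_N:=S_N\times(0,1)^{n-2}.\]
These are Lipschitz domains, and $|\Omega_N\triangle\Omega_{N+1}|\leq e^{-2N}$.

\begin{proposition}\label{P:ladder}
There are positive constants $c,C_1,C_2$, depending only on $n$, such that $\Omega_N\in\mathcal O(D,C_1\delta^{-1/2})$ for all $N$, and
\[\|G^{\Omega_{N+1},0}-G^{\Omega_N,0}\|\geq c\,e^{-C_2\sqrt\delta N},\qquad N\geq1/\delta.\]
\end{proposition}

\begin{proof}
Gradients and integrals refer to the variables $(t,\vartheta)$ unless $dx$ is written. The constants $C$ do not depend on $\delta$ or $N$.

\emph{Step 1: extension.} Let $u$ be smooth on $\overline{S_N}$. For $|\vartheta|\leq1$ put
\[u_+(t,\vartheta)=u\big(t,\tfrac{3-\vartheta}2\big),\qquad u_-(t,\vartheta)=u\big(t,-\tfrac{3+\vartheta}2\big),\qquad y=\tfrac{1+\vartheta}2u_++\tfrac{1-\vartheta}2u_-.\]
Then $y=u$ for $\vartheta=\pm1$. On the rungs $R_j=(j,j+\delta)\times(-1,1)$ let $z=u-y$. On the hole $Q_j$ write $s=(t-j-\delta)/(1-\delta)\in[0,1]$ and define
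\[Eu(t,\vartheta)=y(t,\vartheta)+(1-s)\,z(j+\delta-\delta s,\vartheta)+s\,z(j+1+\delta(1-s),\vartheta).\]
This function agrees with $u$ on $\partial Q_j$, so it extends $u$ to $S$.

Let $W_j=S_N\cap\{j<t<j+2\}$, $e_j=\int_{W_j}|\nabla u|^2$ and $\psi=u_+-u_-$. Integrating $\partial_\vartheta u$ across the rungs gives $\int_{R_j\cup R_{j+1}}\psi^2\leq Ce_j$. Consequently
\[\int_{Q_j}\psi^2\leq\frac2\delta\int_{R_j}\psi^2+2\int_{(j,j+1)\times(-1,1)}|\partial_t\psi|^2\leq\frac C\delta\,e_j.\]
Since $|\nabla y|\leq|\nabla u_+|+|\nabla u_-|+|\psi|$, we get $\int_{Q_j}|\nabla y|^2\leq Ce_j/\delta$ and $\int_{R_j\cup R_{j+1}}|\nabla z|^2\leq Ce_j$. As $z$ vanishes for $\vartheta=\pm1$, also $\int_{R_j\cup R_{j+1}}z^2\leq Ce_j$. Stretching a rung onto $Q_j$ multiplies these integrals by at most $1/\delta$. This proves the first of the bounds
\[\int_{Q_j}|\nabla Eu|^2\leq\frac C\delta\int_{W_j}|\nabla u|^2,\qquad\int_{Q_j}|Eu|^2\leq\frac C\delta\int_{W_j}u^2,\]
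and the second is immediate from the definition of $E$.

The weight $e^{-2t}$ varies by a bounded factor on $W_j\cup Q_j$, and the sets $W_j$ have bounded overlap. So $E$ has norm at most $C\delta^{-1/2}$ both in $L^2$ and in $W^{1,2}$. Acting in the first two variables, it extends functions from $\Omega_N$ to the fixed Lipschitz domain $S\times(0,1)^{n-2}$ with a bound of the same order. This gives the first claim.

\emph{Step 2: slow decay along the rails.} Let $f=\operatorname{sign}(\vartheta)\one_{\{t<1\}}$ and $u=G^{\Omega_N,0}f$. Then $u$ depends only on $(t,\vartheta)$, so we may work in the plane. By uniqueness $u$ is odd in $\vartheta$. The maximum principle on $S^+=S_N\cap\{\vartheta>0\}$ gives $u\geq0$ there. On $(0,1)\times(0,2)$ the function $u$ dominates the solution of $(1-\Delta_x)u_0=1$ with zero boundary values. Hence $u\geq c_0>0$ on $Y_0=(\frac14,\frac34)\times(\frac54,\frac74)$, with an absolute constant $c_0$.

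On $S^+$ let $\zeta=\min\{2\vartheta,1\}\min\{(N+3-t)_+,1\}$. The set $S^+\cap\{\vartheta<\frac12,\ t<N+3\}$ has measure $(3+\delta N)/2$, so $\int_{S^+}|\nabla\zeta|^2\leq C\delta N$ for $N\geq1/\delta$. For $\tau>0$ let $\ell=\log(u+\tau)$. Testing the equation with $\one_{S^+}\zeta^2/(u+\tau)$ gives
\[\int_{S^+}\zeta^2|\nabla\ell|^2\leq2\int_{S^+}\zeta|\nabla\zeta||\nabla\ell|+\int_{S^+}dx,\qquad\text{hence}\qquad\int_{S^+}\zeta^2|\nabla\ell|^2\leq C\delta N.\]
We have $\zeta=1$ on the squares $(j,j+1)\times(1,2)$, $0\leq j\leq N+1$, and on the rectangle $(N+1,N+2)\times(\frac12,2)$. This rectangle contains $Y_1=(N+\frac32,N+2)\times(\frac12,1)$. Apply the Poincar\'e inequality on each union of two adjacent squares and on the rectangle, and sum using the Cauchy--Schwarz inequality. It follows that the means of $\ell$ over $Y_0$ and $Y_1$ differ by at most $C\sqrt N\sqrt{\delta N}$. By Jensen's inequality, and after letting $\tau\to0$,
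\[\int_{Y_1}u^2\geq c\,e^{-C_2\sqrt\delta N}.\]

\emph{Step 3: conclusion.} Since $Y_1\subset Q_{N+1}$ and $u=0$ for $\vartheta=0$, we have $\int_{Q_{N+1}}|\nabla u|^2\geq\int_{Y_1}u^2$. Use the restriction of $u$ as a competitor in (\ref{E:var}) for $\Omega_{N+1}$. As $f=0$ on $Q_{N+1}$, this gives
\[\langle G^{\Omega_{N+1},0}f,f\rangle\geq\langle G^{\Omega_N,0}f,f\rangle+\int_{Q_{N+1}}|\nabla u|^2.\qedhere\]
\end{proof}

The second family consists of Robin problems on a fixed cube.

\begin{proposition}\label{P:cantor}
Let $\Omega=(0,1)^n$, $\kappa=d-n+2\in(0,1)$ and $c_d>0$. There are measures $\mu$ and $\mu_k$ on $\partial\Omega$ satisfying (\ref{E:dreg}) such that
\[\|\mu_k-\mu\|_{\BL}\leq C2^{-k/\kappa}\qquad\text{and}\qquad\|G^{\Omega,\mu_k}-G^{\Omega,\mu}\|\geq c\,2^{-k},\]
with $c,C>0$ independent of $k\geq1$.
\end{proposition}

\begin{proof}
Let $\rho=2^{-1/\kappa}<\frac12$, and let $\nu$ be the natural measure on the self-similar Cantor set in $[0,1]$ with two pieces of ratio $\rho$. It satisfies $\nu(I)\leq C|I|^\kappa$ for all intervals $I$. Let $\mu$ be a positive multiple of $\nu\otimes\delta_0\otimes\one_{[0,1]^{n-2}}\,dx$, so small that $2\mu$ satisfies (\ref{E:dreg}). Write $\E=\E^{\Omega,\mu}$.

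The $2^k$ intervals $I$ of generation $k$ have length $\rho^k$ and mutual distances at least $(1-2\rho)\rho^k$. Define
\[\phi(x)=\sum_I\pm\Big(1-\frac{2\dist((x_1,x_2),I\times\{0\})}{(1-2\rho)\rho^k}\Big)_+,\]
with the sign $+$ if $I$ is the left child of its parent and $-$ otherwise. Then $|\phi|\leq1$, $\phi^2=1$ on $\supp\mu$, and $\E(\phi,\phi)\leq C2^k$. The measures $\mu_\pm=(1\pm\phi)\mu$ satisfy (\ref{E:dreg}). They arise from $\mu$ by moving mass between siblings, so $\|\mu_\pm-\mu\|_{\BL}\leq C\rho^k$.

Let $w$ and $w_\pm$ be the torsion functions for $\mu$ and $\mu_\pm$. Using $w\mp s\phi$ as a competitor in (\ref{E:var}), we get
\[\int_\Omega w_\pm\,dx\geq\int_\Omega w\,dx-s^2\E(\phi,\phi)\mp\int(w\mp s\phi)^2\phi\,d\mu.\]
The number $m_0=\int w\,d\mu$ is independent of $k$, and it is positive by Lemma \ref{L:log}. Add the two inequalities and choose $s=m_0/\E(\phi,\phi)$. This gives
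\[\int_\Omega(w_++w_--2w)\,dx\geq4sm_0-2s^2\E(\phi,\phi)=\frac{2m_0^2}{\E(\phi,\phi)}\geq c\,2^{-k}.\]
Hence one of $\mu_+$ and $\mu_-$ can serve as $\mu_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $\Lambda\geq2C_1$ be so large that $(0,1)^n\in\mathcal O(D,\Lambda)$. Apply Proposition \ref{P:ladder} with $\delta=(C_1/\Lambda)^2$ and let $N\to\infty$. This gives $2\theta\leq C_2\sqrt\delta=C_1C_2/\Lambda$, which suffices if $\kappa\geq1$. If $\kappa<1$, Proposition \ref{P:cantor} gives in addition $\theta\leq\kappa$.
\end{proof}

\section{Compactness for arbitrary measures}\label{S:compact}

We return to a general confinement $D$ and now allow infinite measures. If (\ref{E:K}) fails, the weak limit of the measures does not describe the limit problem. The next theorem shows that every limit problem is still of Robin type.

\begin{theorem}\label{T:relax}
Let $(\Omega_m,\mu_m)$ be admissible pairs, $\Omega\in\mathcal O(D,\Lambda)$ and $|\Omega_m\triangle\Omega|\to0$.
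\begin{enumerate}
\item[(i)] If $(\Omega,\mu)$ is admissible, then $\|G_m-G^{\Omega,\mu}\|\to0$ if and only if $w_m\to G^{\Omega,\mu}1$ in $L^1(D)$.
\item[(ii)] There is an admissible pair $(\Omega,\mu)$ with $\mu(\R^n)\leq\varliminf_m\mu_m(\R^n)$ such that $\|G_m-G^{\Omega,\mu}\|\to0$ along a subsequence.
\item[(iii)] Suppose that $\mu_m(\Omega_m)=0$ for all $m$ and that each compact subset of $\Omega$ lies in $\Omega_m$ for large $m$. Then the measure in (ii) can be chosen with $\mu(\Omega)=0$.
\end{enumerate}
\end{theorem}

As in \cite{DG}, the measure is eliminated from the equation with the help of the torsion function.

\begin{lemma}\label{L:DG}
Let $(\Omega,\mu)$ be admissible and $|f|\leq1$.
\begin{enumerate}
\item[(i)] We have $a_\Omega(w,\phi)\leq\int_\Omega\phi\,dx$ for all nonnegative $\phi\in C_c^\infty(\R^n)$.
\item[(ii)] The function $Gf$ is the only $u\in W^{1,2}(\Omega)$ with $|u|\leq w$ and
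\begin{equation}\label{E:DG}
\int_\Omega(w\nabla u-u\nabla w)\cdot\nabla\phi\,dx=\int_\Omega(fw-u)\phi\,dx,\qquad\phi\in C_c^\infty(\R^n).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test the equation for $w$ with $\phi\min\{w/\tau,1\}$. Dropping nonnegative terms gives
\[\int_\Omega\min\{w/\tau,1\}(\nabla w\cdot\nabla\phi+w\phi)\,dx\leq\int_\Omega\phi\,dx.\]
Let $\tau\to0$ and use that $\nabla w=0$ a.e. on $\{w=0\}$.

To see (\ref{E:DG}) for $u=Gf$, test the equation for $u$ with $w\phi$ and the equation for $w$ with $u\phi$, and subtract. Now let $z$ be the difference of two solutions, so that $|z|\leq2w$. By density, (\ref{E:DG}) extends to all $\phi\in W^{1,2}(\Omega)$. For $\phi=z/(w+\tau)$ we have $w\nabla z-z\nabla w=(w+\tau)^2\nabla\phi-\tau\nabla z$. Hence
\[\int_\Omega\frac{z^2}{w+\tau}\,dx\leq\tau\int_\Omega\nabla z\cdot\nabla\phi\,dx\leq\int_\Omega\frac\tau{w+\tau}\,|\nabla z|\,(|\nabla z|+2|\nabla w|)\,dx.\]
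Since $\nabla z=0$ a.e. on $\{w=0\}$, the right hand side tends to zero as $\tau\to0$. Thus $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:relax}]
(i) Only sufficiency needs proof. Suppose that $w_m\to w=G1$ in $L^1(D)$, where $G=G^{\Omega,\mu}$. By (\ref{E:max}) the convergence also holds in $L^2(D)$. Let $|f_m|\leq1$. Along a subsequence, $f_m\to f$ weakly in $L^2(D)$, and the conclusion of Lemma \ref{L:rellich} holds for $w_m$ and for $u_m=G_mf_m$, with limits $w$ and $u$. Then $|u|\leq w$. Each nonlinear term in (\ref{E:DG}) for $(\Omega_m,\mu_m)$ is a product of a strongly and a weakly convergent factor, so we can pass to the limit. By Lemma \ref{L:DG}, $u=Gf$. Since $G$ is compact, $(G_m-G)f_m\to0$ in $L^2(D)$. As the $f_m$ were arbitrary and the argument applies to any subsequence, $\|G_m-G\|_{\infty\to1}\to0$. Lemma \ref{L:norms} gives the claim.

(ii) Pass to a subsequence along which the masses converge to $M:=\varliminf_m\mu_m(\R^n)$ and Lemma \ref{L:rellich} applies to $w_m$, with limit $w$. Then $0\leq w\leq1$. By Lemma \ref{L:DG} (i), the functional
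\[\phi\mapsto\int_\Omega\phi\,dx-a_\Omega(w,\phi)\]
is a nonnegative element of $H^{-1}$, supported in $\overline\Omega$. It is therefore given, for all $\phi\in H$, by integration against a finite measure $\nu$ on $\overline\Omega$ that charges no polar set \cite[Section 2.2]{FOT}. Fix a nonnegative Borel version of the trace of $w$, let $Z=\{x\in\overline\Omega:w(x)=0\}$, and set
\[\mu:=w^{-1}\,\nu|_{\overline\Omega\setminus Z}+\infty_Z.\]
The pair $(\Omega,\mu)$ is admissible, and $\int w^2\,d\mu=\int w\,d\nu<+\infty$. Each $v\in V(\Omega,\mu)$ vanishes q.e. on $Z$. Hence
\[\int wv\,d\mu=\int v\,d\nu=\int_\Omega v\,dx-a_\Omega(w,v).\]
This means that $w=G1$ for $G=G^{\Omega,\mu}$. By (i), $\|G_m-G\|\to0$.

Suppose that $M<+\infty$. For $f\in L^2(D)$ and large $m$ we have
\[\Big(\int_{\Omega_m}f\,dx\Big)^2=\E_m(G_mf,1)^2\leq\langle G_mf,f\rangle\,\big(|\Omega_m|+\mu_m(\R^n)\big).\]
In the limit, $(\int_\Omega f\,dx)^2\leq\E^{\Omega,\mu}(Gf,Gf)\,(|\Omega|+M)$. By the Riesz representation theorem there is $v\in V(\Omega,\mu)$ with $\E^{\Omega,\mu}(v,v)\leq|\Omega|+M$ and $\int_\Omega f\,dx=\E^{\Omega,\mu}(Gf,v)=\int_\Omega fv\,dx$ for all $f$. Thus $v=1$, and $\mu(\R^n)\leq M$.

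(iii) For $\phi\in C_c^\infty(\Omega)$ and large $m$ we have $a_{\Omega_m}(w_m,\phi)=\int\phi\,dx$. Therefore $\nu(\Omega)=0$ and $(1-\Delta)w=1$ in $\Omega$. So $w$ is smooth in $\Omega$, and it is positive there, because at a zero we would have $-\Delta w\leq0$. Hence $Z\cap\Omega$ is polar and $\mu(\Omega)=0$.
\end{proof}

\begin{remark}\label{R:dirichlet}
Theorem \ref{T:relax} covers Dirichlet conditions on sets $\Gamma_m$, through the measures $\infty_{\Gamma_m}$. In the version of \cite{HRT} that we cite, stability is also asserted for Dirichlet conditions on $\Gamma_m=\supp\mu_m$, assuming only (\ref{E:dreg}) and weak convergence of the measures. That case needs a further hypothesis. Let $\Omega_m=\Omega$ be a ball with surface measure $\sigma$, and let $\mu_m=\sigma+m^{-1}\one_\Omega\,dx$. Then $\Gamma_m=\overline\Omega$ and all Dirichlet solutions vanish, whereas the limit measure has support $\partial\Omega$.
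\end{remark}

\section{Existence of optimal shapes}\label{S:opti}

A domain $\Omega$ is an \emph{$(\varepsilon,\infty)$-domain} if any two points $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $|x-y|/\varepsilon$ whose points $z$ satisfy
\[\dist(z,\partial\Omega)\geq\varepsilon\,\frac{|x-z|\,|y-z|}{|x-y|}.\]
Fix $\varepsilon>0$ and a nonempty open set $D_0\subset D$. Let $\mathcal U$ be the class of $(\varepsilon,\infty)$-domains with $D_0\subset\Omega\subset D$, and assume that it is not empty. By \cite[Theorem 1]{Jones}, $\mathcal U\subset\mathcal O(D,\Lambda)$ for some $\Lambda=\Lambda(n,\varepsilon,D_0)$. Convergence of domains \emph{in the Hausdorff sense} means Hausdorff convergence of their complements in $\overline D$. The class $\mathcal U$ is compact in this sense; see \cite{HRT0} and \cite[Theorem 5.2]{HRT}.

For $M\in[0,+\infty]$ let $U_{ad}(M)$ be the class of admissible pairs with $\Omega\in\mathcal U$ and $\mu(\R^n)\leq M$. Let $U_{ad}'(M)$ be the subclass in which $\mu$ is carried by $\partial\Omega$.

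\begin{theorem}\label{T:opti}
Let $U$ be $U_{ad}(M)$ or $U_{ad}'(M)$. Every sequence in $U$ has a subsequence for which there is $(\Omega,\mu)\in U$ such that the domains converge to $\Omega$ in the Hausdorff sense and in measure, and the resolvents converge to $G^{\Omega,\mu}$ in norm.

Consequently, for every $(-\infty,+\infty]$-valued function $\Phi$ that is lower semicontinuous on $\R\times\mathcal L(L^2(D))$ with the norm topology, the functional $\Phi(|\Omega|,G^{\Omega,\mu})$ attains its minimum on $U$.
\end{theorem}

The next lemma replaces the auxiliary boundary measures of \cite{HRT}. It also follows from the volume estimate in \cite[Lemma 3.1]{DLW}, but we include a short proof.

\begin{lemma}\label{L:volume}
If $\Omega_m\to\Omega$ in the Hausdorff sense within $\mathcal U$, then each compact subset of $\Omega$ lies in $\Omega_m$ for large $m$, and $|\Omega_m\triangle\Omega|\to0$.
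\end{lemma}

\begin{proof}
The first claim is immediate from the definition. Since $|\partial\Omega|=0$, it remains to show that a point $x\notin\overline\Omega$ belongs to only finitely many $\Omega_m$. Suppose not. Fix $y\in D_0$ and $0<r<\frac12\dist(x,\Omega)$. On the curve joining $x$ to $y$ in $\Omega_m$ choose $z_m$ with $|z_m-x|=r$. Then $\dist(z_m,\partial\Omega_m)\geq\varepsilon r/2$. By Hausdorff convergence, each accumulation point of $(z_m)_m$ lies in $\Omega$. But it has distance $r$ from $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opti}]
Choose a subsequence along which the domains converge in the Hausdorff sense, and apply Lemma \ref{L:volume} and Theorem \ref{T:relax} (ii) and (iii). For the second statement, apply the first to a minimizing sequence.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] The functional minimized in \cite[Theorems 8.1 and 8.2]{HRT} is the energy $\langle G_\alpha f,f\rangle$ of the solution. For $\alpha>0$ it depends continuously on $G$, so both its minimum and its maximum exist on $U$. For $\alpha=0$ it is the supremum of these functionals over $\alpha>0$, so its minimum exists. Theorem \ref{T:opti} also applies to lower semicontinuous functions of finitely many eigenvalues, and to volume constraints.
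\item[(ii)] By \cite[Lemma 3.1]{DLW}, the $r$-neighborhood of $\partial\Omega$ has measure at most $Cr^\gamma$ for all $\Omega\in\mathcal U$ and $r\leq1$, where $\gamma=\gamma(n,\varepsilon)>0$. So $|\Omega\triangle\Omega'|$ is bounded by a constant times a power of the Hausdorff distance. On $\mathcal U$, Theorem \ref{T:rate} therefore also gives H\"older continuity with respect to that distance.
\end{enumerate}
\end{remark}

\end{document}
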